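\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\def\P{\mathbb{P}}

\title{Non-uniruled projective manifolds of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwak and Park asked for the classification of non-uniruled smooth $n$-dimensional varieties in $\P^r$ of degree $d\le nr+1$. We solve this problem for all $n\ge3$ and $r\ge100n$, which leaves only finitely many families in each dimension. The varieties are isomorphic projections of divisors on rational normal scrolls, and we determine exactly which divisors occur. In the same range of $n$ and $r$, we show that a non-uniruled manifold which is not simply connected has degree at least $n(r+1)$. Examples show that this bound is sharp, and that the classification fails for $r=2n+3$.
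\end{abstract}

\maketitle

\section*{Introduction}

A projective variety whose degree is small compared with the dimension of its span tends to contain many rational curves. Let $X\subset\P^r$ be a non-degenerate smooth projective variety of dimension $n$, codimension $e$, and degree $d$. Ionescu \cite{Io} showed that $X$ is rationally connected, and so simply connected, when $d\le r$. Kwak and Park \cite{KP} extended his classification to $d\le r+2$, and Fedorov \cite{F} recently settled the Barth--Ionescu conjecture on the case $d<n$. Uniruledness persists much longer. It holds for $d\le ne+1$, and a non-uniruled variety with $d=ne+2$ is Calabi--Yau (\cite[Corollary 1.6]{Z}, \cite[Theorem B]{KP}).

Kwak and Park then asked for the classification of all non-uniruled $X$ with $d\le nr+1$ (\cite[Problem D]{KP}). For surfaces this had been done by Buium \cite{B}, whose list contains the K3 surfaces of every genus. We show that the answer is much more rigid in higher dimensions. Write $S_{a_0,\dots,a_n}=\P(\bigoplus\OO_{\P^1}(a_i))$ with $0\le a_0\le\dots\le a_n$, and let $H$ and $F$ be its tautological divisor and a fiber.

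\begin{theoremalpha}\label{A}
Let $X\subset\P^r$ be a non-degenerate smooth projective variety of dimension $n\ge3$ which is not uniruled. Assume that $r\ge100n$ and $d<n(r+1)$. Then $X$ is a smooth member of $|mH-bF|$ on some $S_{a_0,\dots,a_n}$, with $m\ge n+1$, embedded by a subsystem of $|H|$. Moreover, one of the following holds:
\begin{enumerate}[\indent$(a)$]
\item $a_0\ge1$, so that $|H|$ embeds the scroll.
\item $a_0=0<a_1$ and $b\in\{0,-1\}$.
\item $a_0=a_1=0<a_2$ and $b=-1$, so that $X$ is a projection of a Roth variety.
\end{enumerate}
\end{theoremalpha}

Theorem \ref{list} gives the exact list of the integers $(a_0,\dots,a_n,m,b)$ that occur. If in addition $r>(n+1)^2$ and $d\le nr+1$, then $X$ is fibered over $\P^1$ in Calabi--Yau hypersurfaces, and has Kodaira dimension $0$ or $1$ (Corollary \ref{large}).

Our second result is the non-uniruled counterpart of Ionescu's theorem that $\pi_1(X)\neq1$ forces $d\ge r+1$.

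\begin{theoremalpha}\label{B}
Let $X\subset\P^r$ be a non-degenerate smooth projective variety of dimension $n\ge3$ with $r\ge100n$. If $X$ is neither uniruled nor simply connected, then $d\ge n(r+1)$. For every $n$, equality is attained for infinitely many $r$.
\end{theoremalpha}

Let us describe the method. The curve section $C\subset\P^{e+1}$ of $X$ has large genus, and the Eisenbud--Harris conjecture \cite{EH} predicts that it lies on a surface of degree at most about $e+n$. The published cases of that conjecture known to us either allow only a small excess over the minimal degree $e$, or need $d$ much larger than $ne$ (\cite{EH}, \cite{CCD}, \cite{P}). We therefore argue directly. An estimate for linearly presented modules shows that the general inner projection of $C$ to $\P^3$ lies on a surface of degree at most $4n$. We lift this surface by differentiating its equation with respect to the center of projection, in the spirit of the focal method of \cite{CC}. The lifted surface is ruled by lines, and this yields a distinguished multisecant line through a general point of $C$. As $C$ varies, these lines fill out the rulings of a scroll containing $X$.

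Section \ref{scrolls} treats divisors on scrolls, and Sections \ref{plane} and \ref{curves} treat the curve section. The two theorems are proved in Section \ref{main}.

We do not settle the range $r<100n$. There the degree is at most $100n^2$, so only finitely many families remain for each $n$, but their classification includes cases of Hartshorne's conjecture on complete intersections. The constant $100$ has not been optimized. Some bound linear in $n$ is necessary by Example \ref{ex}.

\subsection*{Conventions}
The ground field is $\C$, varieties are irreducible, and $\P(E)$ parametrizes quotients of rank one. Let $\Gamma$ be a general hyperplane section of a non-degenerate irreducible curve $C\subset\P^{e+1}$ of degree $d$, and let $h$ be its Hilbert function. We use the following standard facts (see \cite{EH}).
\begin{enumerate}[(1)]
\item (Uniform position) Any $k$ points of $\Gamma$ impose $\min\{k,h(j)\}$ conditions on forms of degree $j$.
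\item $h(j+1)\ge\min\{d,h(j)+e\}$ and $p_a(C)\le\sum_{j\ge1}(d-h(j))$.
\item (Trisecant lemma) If $e\ge2$, a general secant line of $C$ is not a trisecant. Projection from a general point of $C$ is thus birational, and lowers the degree by one.
\end{enumerate}
For a set $Z$ of general points of $C$, we write $C_Z$ for the projection of $C$ from $Z$.

\section{Divisors on scrolls}\label{scrolls}

In this section, we study the varieties that will appear in the classification. Let $E$ be a globally generated vector bundle of rank $n+1\ge4$ and degree $\delta$ on a smooth projective curve $B$. Let $X\subset\P(E)$ be a smooth divisor numerically equivalent to $mH-bF$, where $m\ge n+1$. It is irreducible, since the fibers of $X\to B$ are connected. Put $d=H^n\cdot X=m\delta-b$.

\begin{theorem}\label{div}
Assume that an $(r+1)$-dimensional subspace of $H^0(E)$ embeds $X$ in $\P^r$.
\begin{enumerate}[\indent$(1)$]
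\item If $g(B)\ge1$, then $d\ge n(r+1)$.
\item If $B=\P^1$, then $X$ is simply connected, and one of the conditions $(a)$, $(b)$, $(c)$ of Theorem \ref{A} holds.
\end{enumerate}
\end{theorem}

We need two lemmas. The second is a variant of \cite[Corollary 3]{Io}.

\begin{lemma}\label{disc}
We have $d\ge\frac{mn}{n+1}\delta\ge n\delta$.
\end{lemma}

\begin{proof}
The divisor $X$ is defined by a section of $S^mE\otimes L^{-1}$ with $\deg L=b$. Its discriminant is a section of the $(m-1)^n$-th power of $(\det E)^m\otimes L^{-(n+1)}$. This section is non-zero because the general fiber of $X\to B$ is smooth. Hence $(n+1)b\le m\delta$.
\end{proof}

\begin{lemma}\label{sections}
If $g=g(B)\ge1$, then $h^0(E)\le\delta+h^0(E^*)$.
\end{lemma}

\begin{proof}
Fix $0\ne\omega\in H^0(K_B)$. Choose $n+1$ sections of $E$ that form a basis at the generic point and at every zero of $\omega$. They give an inclusion $E^*\subset\OO_B^{n+1}$ which is an equality at these zeros. So if $v\in\C^{n+1}$ and $\omega v\in H^0(K_B\otimes E^*)$, then $v\in H^0(E^*)$. Counting dimensions in $H^0(K_B)^{n+1}$, we obtain
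$$h^0(K_B\otimes E^*)\le(n+1)(g-1)+h^0(E^*).$$
Now apply the Riemann--Roch formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Put $w=h^0(E^*)$. Every non-zero map from a globally generated bundle to $\OO_B$ splits, so $E=\OO_B^w\oplus E'$ and $B\times\P^{w-1}\subset\P(E)$. Each curve $B_v=B\times\{v\}$ is contracted by $|H|$, and therefore meets $X$ in a scheme of length at most one. This length is $-b$, so $w\ge1$ implies $b\in\{0,-1\}$.

Suppose that $w\ge2$. Then $X\cap(B\times\P^{w-1})$ is a divisor which surjects onto $B$ and contains no $B_v$. It thus maps isomorphically onto $\P^{w-1}$. Hence $b=-1$, and there is a surjective morphism $\P^{w-1}\to B$. This forces $w=2$ and $B=\P^1$.

For $B=\P^1$ we have obtained $(a)$, $(b)$, or $(c)$. For $g(B)\ge1$ we have $w\le1$, and we use the two lemmas. If $w=0$, then $d\ge n\delta\ge n(r+1)$. If $w=1$, then $d\ge m\delta\ge(n+1)r\ge n(r+1)$.

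Finally, every fiber of $X\to B$ is reduced. Otherwise $X$ has an equation $f_1^2f_2+tf_3$ near the fiber $t=0$, and is singular along the non-empty set $t=f_1=f_3=0$. The general fiber is simply connected, so $\pi_1(X)=\pi_1(B)$ by the homotopy sequence of a fibration with reduced fibers (\cite[Lemma 1.5]{N}).
\end{proof}

From now on let $\P(E)=S_{a_0,\dots,a_n}$, with coordinates $x_i\in H^0(H-a_iF)$. A member of $|mH-bF|$ has an equation $f=\sum_{|I|=m}f_Ix^I$, where $f_I$ is a binary form of degree $\sum I_ia_i-b$. The next proof is the usual analysis of base loci on a scroll (cf.\ \cite[Chapter 2]{R2}).

\begin{proposition}\label{smooth}
The system $|mH-bF|$ has a smooth member if and only if, for every $l$ with $ma_l<b$, one of the following holds:
\begin{enumerate}[\indent\rm(i)]
\item $l<n$ and $(m-1)a_l+a_{n-l-1}\ge b$.
\item $(m-1)a_i+a_{n-i}=b$ for all $0\le i\le l$.
\end{enumerate}
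\end{proposition}

\begin{proof}
Let $P_l=\{x_{l+1}=\dots=x_n=0\}$, of dimension $l+1$. The base locus is the union of the $P_l$ with $ma_l<b$. Fix such an $l$. The singular points of $\{f=0\}$ on $P_l$ are the common zeros of the $g_j=(\partial f/\partial x_j)|_{P_l}$ for $j>l$. Here $g_j=0$ unless $j$ lies in
$$J_l=\{j:(m-1)a_l+a_j\ge b\}\subset\{l+1,\dots,n\}.$$
Condition (i) says that $|J_l|\ge l+2$.

Suppose that there is a smooth member. Restricting to a fiber of $P_i\to\P^1$, we get $|J_i|\ge i+1$, that is, $(m-1)a_i+a_{n-i}\ge b$, for all $i\le l$. If (i) fails, then $J_l=\{n-l,\dots,n\}$. The product of the classes of these $g_j$ on $P_l$ must vanish, and it equals
$$(m-1)^l\sum_{i=0}^l\big((m-1)a_i+a_{n-i}-b\big).$$
This gives (ii).

Conversely, take $f$ general. In case (i), the monomials $x_l^{m-1}x_j$ show that a singularity at a given point of $P_l\setminus P_{l-1}$ imposes $|J_l|>\dim P_l$ conditions. So there is no singular point on this set. In case (ii), one can choose $g_{n-i}=x_i^{m-1}$ for $i\le l$, so by openness the general member is smooth along $P_l$. Bertini's theorem completes the proof.
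\end{proof}

\begin{proposition}\label{nonuni}
A smooth member $X\in|mH-bF|$ is non-uniruled if and only if
$$t:=(m-n-1)a_n+\delta-2-b\ge0.$$
In this case, $p_g(X)>0$.
\end{proposition}

\begin{proof}
By adjunction, $K_X=(m-n-1)(H-a_nF)+tF$, which is effective if $t\ge0$. Suppose that $t<0$. If $m=n+1$, then $K_X\cdot H^{n-1}<0$ after replacing $H$ by the ample divisor $H+F$, and $X$ is uniruled by \cite{MM}. Let $m\ge n+2$. Proposition \ref{smooth} gives $b\le(m-1)a_0+a_n$, so
$$t\ge(m-n-1)(a_n-a_0)+\sum_{i<n}(a_i-a_0)-2.$$
If $a_n>a_0$, this forces $a_{n-1}=a_0$ and $b=ma_0+1$. Then $x_n$ divides $f$, which is impossible. Hence $a_0=a_n$, and $X\subset\P^1\times\P^n$ has bidegree $(t+2,m)$ with $t+2\le1$. So $X$ is either a product with $\P^1$ or rational.
\end{proof}

\section{Inner projections to $\P^3$}\label{plane}

In this section, we show that one slow step of the Hilbert function forces the inner projection of a curve onto a surface of small degree. Let $C\subset\P^{e+1}$, $\Gamma$, and $h$ be as in the Conventions, with $e\ge3$.

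\begin{theorem}\label{p3}
Suppose that there are integers $j\ge1$ and $s\ge2$ with
\begin{equation}\label{slow}
h(j)>\binom s2,\qquad h(j+1)\le d-(s+1)^2,\qquad h(j+1)-h(j)\le e+s-2.
\end{equation}
Then, for a set $Z$ of $e-2$ general points of $C$, the curve $C_Z\subset\P^3$ lies on a surface of degree at most $s$.
\end{theorem}

For a finite-dimensional subspace $U$ of a $\C[x,y]$-module, put
$$\partial U=\dim(U+xU+yU)-\dim U.$$
We start with an elementary case of Macaulay's growth estimate.

\begin{lemma}\label{mac}
If the module is torsion-free, then $\dim U\le\binom{\partial U}2$.
\end{lemma}

\begin{proof}
Embed the submodule generated by $U$ in a free module. For $L\gg0$, the map $(f_i)\mapsto\sum y^{iL}f_i$ is injective on $U+xU+yU$. We may thus assume that $U\subset\C[x,y]$.

Arrange the leading monomials of $U$ in rows according to the exponent of $y$, and let $c_i$ be the size of the $i$-th row. For $U+xU+yU$, the $i$-th row has size at least $\max\{c_i,c_{i-1}\}$, and at least $c_i+1$ if $c_i>0$. Suppose that the $i$-th row is the $l$-th non-empty one. The rows up to the $i$-th gain at least $l$ monomials in total, and the later rows gain at least $c_i$. So $c_i\le\partial U-l$, and we sum over $l$.
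\end{proof}

\begin{lemma}\label{points}
Let $\Sigma\subset\C^2\subset\P^2$ be a finite set, and let $U_0$ be a space of functions on $\Sigma$ with $\partial U_0\le s$ and $\dim U_0>\binom s2$. Then there are a subspace $0\ne U\subset U_0$ and a plane curve $D$ of degree at most $s$, possibly empty or reducible, with the following property: all but at most $\dim U+\binom{s+1}2$ points of $\Sigma\setminus D$ are common zeros of $U$.
\end{lemma}

\begin{proof}
Choose $U\subset U_0$ of least dimension such that $\beta:=\partial U\le s$ and $\dim U>\binom\beta2$. Let $S=\C[x,y,z]$, and let $W=S_1$ act on functions by setting $z=1$. Define the graded module
$$M=\operatorname{coker}\big(R\otimes S(-1)\to U\otimes S\big),\qquad R=\ker(W\otimes U\to\C^\Sigma).$$
Then $M_0=U$ and $M_1=WU$. Let $\FF$ be the sheaf of $M$ on $\P^2$. If $p\in\Sigma$ is not a common zero of $U$, evaluation at $p$ is a non-zero functional on the fiber $\FF(p)$. So $p\in\operatorname{Supp}\FF$.

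We claim that $M$ is a torsion module. Let $M'$ be its quotient by the torsion submodule. Put $U''=\ker(U\to M_0')$ and $\beta'=\dim M_1'-\dim M_0'\ge0$. Since $WU''$ maps to zero in $M_1'$, we have $0\le\partial U''\le\beta-\beta'$. Lemma \ref{mac}, applied after dehomogenizing, gives $\dim M_0'\le\binom{\beta'}2$. Hence
$$\dim U''>\binom\beta2-\binom{\beta'}2\ge\binom{\beta-\beta'}2\ge\binom{\partial U''}2.$$
By minimality $U''=U$, and the claim follows.

Let $\ell\in W$ be general, and put $N=M/\ell M$. This is a torsion module over a polynomial ring in two variables, with generators in degree $0$ and relations in degree $1$. Its second syzygies are free with generators in degrees at least $2$, so $k\mapsto\dim N_k$ is convex for $k\ge0$. This function is eventually a constant $\gamma$, and therefore decreases strictly until it reaches $\gamma$. As $\ell$ has no zero on $\Sigma$, we have $\dim N_1=\beta$. Thus $\gamma\le\beta$ and
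$$\dim M_k\le\sum_{i\le k}\dim N_i\le\dim U+k\gamma+\binom{\beta-\gamma+1}2.$$
Multiplication by $\ell$ is injective on $M_k$ for $k\gg0$, so the Hilbert polynomial of $\FF$ is $\gamma k+\chi(\FF)$. We conclude that $\chi(\FF)\le\dim U+\binom{\beta-\gamma+1}2$.

Let $D$ be the one-dimensional part of $\operatorname{Supp}\FF$. Write $\FF=\FF_0\oplus\FF_1$, where $\FF_1$ is supported on $D$ and $\FF_0$ on the isolated points of the support. Being globally generated, $\FF_1$ has a filtration whose quotients are structure sheaves $\OO_{Z_i}$. Let $\gamma_i\ge0$ be the degree of the divisorial part of $Z_i$. Then $\sum\gamma_i=\gamma$, and
$$\chi(\OO_{Z_i})\ge\frac{\gamma_i(3-\gamma_i)}2\ge-\binom{\gamma_i}2.$$
It follows that $\deg D\le\gamma\le s$ and
$$\operatorname{length}\FF_0\le\dim U+\binom{\beta-\gamma+1}2+\binom\gamma2\le\dim U+\binom{s+1}2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{p3}]
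We may take $\Gamma$ to be cut by a general hyperplane through $Z$. Projection identifies $\Sigma=\Gamma\setminus Z$ with a general plane section of $C_Z$, and $\bar d:=\deg C_Z=d-e+2$. Since $h(j+1)<d$, we have $h(j)\le h(j+1)-e$. Hence
\begin{equation}\label{room}
\bar d-h(j)\ge(s+1)^2=\binom{s+1}2+\binom{s+2}2.
\end{equation}

Dehomogenize by a general linear form vanishing on $Z$. Let $U_0$ be the space of functions on $\Sigma$ given by all forms of degree $j$ on $\P^e$. By uniform position, $\dim U_0=h(j)$. The space $U_0+xU_0+yU_0$ comes from forms of degree $j+1$ vanishing on $Z$, so its dimension is at most $h(j+1)-(e-2)$. Thus $\partial U_0\le s$.

Take $U$ and $D$ as in Lemma \ref{points}. By uniform position, $U$ has at most $h(j)-\dim U$ common zeros. So at most $h(j)+\binom{s+1}2$ points of $\Sigma$ lie off $D$, and by (\ref{room}) at least $\binom{s+2}2$ lie on $D$. Uniform position for the curve $C_Z$ now gives $\Sigma\subset D$.

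Laudal's lemma, as improved by Gruson and Peskine (\cite{L}, \cite{GP}), states that an integral space curve of degree greater than $s^2+1$ lies on a surface of degree $s$ if its general plane section lies on a curve of degree $s$. It applies to $C_Z$ by (\ref{room}).
\end{proof}

\section{Curves of large genus}\label{curves}

Throughout this section, $n\ge3$ is an integer, and $C\subset\P^{e+1}$ is a non-degenerate smooth curve of degree $d$ and genus $g$ with
\begin{equation}\label{hyp}
e\ge99n,\qquad ne+2\le d\le n(e+n+1),\qquad 2g-2\ge(n-1)d.
\end{equation}
A \emph{collinear pencil} is a morphism $\psi\colon C\to B$ of degree at least $3$ onto a smooth curve, whose general fiber lies on a line. For general $x\in C$, let $\lambda_\psi(x)$ be the line spanned by the fiber through $x$. Our purpose is to prove the following.

\begin{theorem}\label{pencil}
The curve $C$ has a collinear pencil $\psi\colon C\to B$ with $g(B)\le4n$. All such pencils define the same rational map $\lambda_\psi$, and the general line $\lambda_\psi(x)$ meets $C$ in a scheme of length at most $3n$.
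\end{theorem}

\subsection{The Hilbert function}

\begin{lemma}\label{num}
The conditions $(\ref{slow})$ hold for $s=4n$ and some $j$.
\end{lemma}

\begin{proof}
Write $d=ne+1+\tau$, so that $1\le\tau\le n^2+n-1$. Put
$$p=\lceil n/12\rceil,\qquad q=\lceil n/3\rceil,\qquad\theta=\lfloor\tau/e\rfloor<(n+1)/99.$$
Then
\begin{equation}\label{elem}
2p+q+2\theta\le n,\qquad p+q\le3n/4,\qquad\tau\le q(4n-1).
\end{equation}
The first two are checked directly for $n\le5$, and follow from $p\le(n+11)/12$ and $q\le(n+2)/3$ for $n\ge6$. The third holds because $n(4n-1)-3(n^2+n-1)=(n-1)(n-3)$.

For $1\le i\le n$, put $x_i=h(i)-ie-1\ge0$. Then $x_{i+1}\ge\min\{\tau,x_i\}$ for $i<n$. For $i>n$ we have $d-h(i)\le\max\{0,\tau-(i-n)e\}$. The genus bound and (\ref{hyp}) give
$$\binom n2e+\frac{n-1}2\tau<g\le\binom n2e+(n+\theta)\tau-\sum_{i=1}^nx_i,$$
and hence
\begin{equation}\label{budget}
\sum_{i=1}^nx_i<\Big(\frac{n+1}2+\theta\Big)\tau.
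\end{equation}

Suppose that (\ref{slow}) fails for every $j$ with $p\le j<p+q$. Its first condition holds, since $h(j)>pe>8n^2$. If the second fails, then
$$x_{j+1}>(n-p-q)e+\tau-(4n+1)^2\ge\tfrac{99}4n^2+\tau-(4n+1)^2\ge\tau.$$
If the third fails, then $x_{j+1}\ge x_j+4n-1\ge x_j+\tau/q$. By induction, $x_{p+l}\ge l\tau/q$ for $0\le l\le q$, and then $x_i\ge\tau$ for $p+q\le i\le n$. Using (\ref{elem}), we get
$$\sum_{i=1}^nx_i\ge\Big(\frac{q+1}2+n-p-q\Big)\tau\ge\Big(\frac{n+1}2+\theta\Big)\tau.$$
This contradicts (\ref{budget}).
\end{proof}

\subsection{Lifting the surface}

From now on, $s$ denotes the least degree of a surface $\overline T$ containing a general inner projection $\overline C\subset\P^3$ of $C$. By Theorem \ref{p3}, Lemma \ref{num}, and (\ref{hyp}),
\begin{equation}\label{dbar}
2\le s\le4n,\qquad\bar d=\deg\overline C>(n-1)e\ge66n^2.
\end{equation}
By minimality, $\overline T$ is integral, and no non-zero form of degree $s-1$ vanishes on $\overline C$. In particular, $\overline T$ is smooth at a general point of $\overline C$. Since $\bar d>s^2$, the surface $\overline T$ is unique. We write $f(x)$ for its equation, where $x=(x_0,\dots,x_3)$. Zeros and poles of rational sections of $\OO_{\overline T}(k)$ are always taken on the normalization of $\overline T$.

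\begin{lemma}\label{p4}
Let $C'\subset\P^4$ be a general inner projection of $C$, and let $\overline C$ be its projection from a general point $p\in C'$. Take coordinates $(x,w)$ with $p=(0:1)$. Then $C'$ satisfies an equation $wu(x)+v(x)=0$ of degree $s$ with $u\ne0$, such that the rational section $-v/u$ of $\OO_{\overline T}(1)$ has polar divisor of degree at most one.
\end{lemma}

\begin{proof}
Let $t\mapsto p(t)\in\C^5$ be a local parametrization of $C'$ with $p(0)=p$. Let $F_t$ be the equation of the cone of degree $s$ with vertex $p(t)$ containing $C'$. It is unique up to a scalar, so we can choose it holomorphic in $t$. The derivatives $F_t'$ and $F_t''$ with respect to $t$ vanish on $C'$. The cone is not constant, since the points $p(t)$ span $\P^4$. As $p$ is general, we have $F_t'\notin\C F_t$ for all small $t$.

Write $D_y$ for the directional derivative along a vector $y$. Differentiating the identity $D_{p(t)}F_t=0$ twice, we obtain
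$$D_pF'=-D_{p'}F,\qquad D_pF''=-2D_{p'}F'-D_{p''}F.$$
Hence $D_p^2F'=0$ and $D_p^3F''=0$. In coordinates adapted to $p(t)$, this means that
$$F=f(x),\qquad F'=wu(x)+v(x),\qquad F''=w^2c_0(x)+wc_1(x)+c_2(x).$$
If $u=0$, then $v$ vanishes on $\overline C$, so $v\in\C f$ and $F'\in\C F$. Thus $u\ne0$. Having degree $s-1$, the form $u$ does not vanish identically on $\overline C$.

Let $T_t\subset\P^4$ be the closure of the graph $w=-v/u$ over $\overline T$. It is an irreducible surface containing $C'$, smooth at a general point of $C'$. The form $v^2c_0-uvc_1+u^2c_2$ has degree $3s-2$ and vanishes on $\overline C$. Since $\bar d>s(3s-2)$, it vanishes on $\overline T$. Therefore $F_t''$ vanishes on $T_t$.

Now consider the pairs $(y,t)$ with
$$F_t(y)=F_t'(y)=0,\qquad d_yF_t\ne0,\qquad D_{p(t)}F_t'(y)\ne0.$$
On this set the two equations have independent differentials in $y$. So it is a manifold, and its fiber over $t$ is a dense open subset of $T_t$. The vector field $\partial/\partial t$ is tangent to it, because $F_t'$ and $F_t''$ vanish on it. Following the flow, we see that an analytic open piece of $T_0$ lies in $T_t$ for all small $t$. Hence $T_t=T_0$.

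For general $t$, the point $p(t)$ is a smooth point of $T_0$, and projection from it maps $T_0$ birationally onto a surface of degree $s$. So $\deg T_0=s+1$. On a common resolution of $T_0$ and $\overline T$, let $H$ and $A$ be the pullbacks of their hyperplane classes. Then $H$ is nef and $H-A$ is effective. The polar divisor $P$ of $-v/u$ therefore satisfies
$$s+\deg P=H\cdot A\le H^2=s+1.\qedhere$$
\end{proof}

\begin{lemma}\label{pk}
Let $3\le k\le12n+1$, and let $Z$ consist of $e+1-k$ general points of $C$. The common zero locus of the forms of degree $s$ vanishing on $C_Z\subset\P^k$ has a unique component $T_Z$ containing $C_Z$. It is a surface of degree $s+k-3$, smooth at a general point of $C_Z$. If $k\ge4$, projection from a general point $p\in C_Z$ maps $T_Z$ birationally onto $T_{Z\cup\{p\}}$.
\end{lemma}

\begin{proof}
Choose further general points $p_1,\dots,p_{k-3}$ of $C_Z$, and coordinates $(x,w_1,\dots,w_{k-3})$ in which $p_i$ is the coordinate point of $w_i$. Apply Lemma \ref{p4} to the projection from all the $p_j$ with $j\ne i$. We obtain an equation $w_iu_i+v_i$ of $C_Z$ of degree $s$, such that $\phi_i=-v_i/u_i$ has polar divisor of degree at most one on $\overline T$.

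Let $T\subset\P^k$ be the closure of the graph $w_i=\phi_i$ over $\overline T$. Where $\prod u_i\ne0$, the surface $T$ is defined by $f$ and the $w_iu_i+v_i$, and is isomorphic to an open subset of $\overline T$. So $T$ contains $C_Z$ and is smooth at its general point. Near that point, $T$ contains the common zero locus in the statement.

Conversely, let $G$ be a form of degree $s$ vanishing on $C_Z$. The rational section $G(x,\phi)$ of $\OO_{\overline T}(s)$ has polar divisor of degree at most $s(k-3)$. If it were non-zero, its divisor of zeros would have degree at most $s(s+k-3)<64n^2$. But it vanishes along $\overline C$, which contradicts (\ref{dbar}). So $G$ vanishes on $T$.

This proves that $T_Z$ exists and equals $T$. In particular, $T$ does not depend on the $p_i$. The description as a graph shows that projection from $p_1$ maps $T_Z$ birationally onto $T_{Z\cup\{p_1\}}$. The general point $p_1$ of $C_Z$ is a smooth point of $T_Z$, so the degree drops by one. The formula for the degree follows by induction on $k$.
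\end{proof}

\subsection{Multisecant lines}

We use a theorem of Reid \cite{R1} and Xiao \cite{X} (see also the introduction of \cite{KNS}): a non-degenerate irreducible surface in $\P^k$, $k\ne9$, of degree less than $\frac43(k-2)$ is covered by lines.

\begin{proof}[Proof of Theorem \ref{pencil}]
For $k=12n$ and $k=12n+1$ we have $s+k-3<\frac43(k-2)$, so $T_Z$ is covered by lines. It is neither a plane nor a quadric, so exactly one line passes through its general point. Thus $T_Z$ is the birational image of a $\P^1$-bundle over a smooth curve $B_Z$. A general hyperplane section of $T_Z$ is birational to $B_Z$, and Castelnuovo's bound for this curve gives $g(B_Z)\le s-2\le4n$. Since $T_Z$ is smooth at a general point of $C_Z$, this curve lifts birationally to the $\P^1$-bundle. It is not a line, so we obtain a finite morphism $\psi_Z\colon C\to B_Z$.

We show that $\psi_Z$ does not depend on $Z$. If $k=12n+1$, the birational projection $T_Z\dashrightarrow T_{Z\cup\{p\}}$ takes the ruling to the ruling. So $\psi_Z$ and $\psi_{Z\cup\{p\}}$ define the same subfield of $\C(C)$. For $k=12n$, the subfield is therefore unchanged when one point of $Z$ is replaced by another general point. Replacing the points one at a time, we get a single morphism $\psi\colon C\to B$.

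A general fiber of $\psi$ becomes collinear after projection from a general $Z$. Since $C$ is non-degenerate, three non-collinear points remain non-collinear under such a projection. So the general fiber already lies on a line in $\P^{e+1}$.

Let $\mu=\deg\psi$ and $k=12n$. The adjunction formula on the $\P^1$-bundle gives
$$2g-2\le2(\mu-1)\deg C_Z-\mu(\mu-1)\deg T_Z+\mu(2g(B)-2).$$
Here $\deg C_Z<d-e+12n$. If $\mu\le2$, the right side is less than $2d-2e+40n<2d$, contrary to (\ref{hyp}). Hence $\psi$ is a collinear pencil.

Next, consider the lines of any collinear pencil. At most one point of $C$ lies on all of them, and a general one is not tangent to $C$ there. Removing that point, they cut divisors of some degree $\mu'$ on $C$, and general such divisors are disjoint. Any $\lfloor(e+1)/2\rfloor$ lines lie in a hyperplane, so $\mu'e/2\le d$. A general line thus meets $C$ with length at most $2d/e+1\le3n$. In particular, every collinear pencil has degree at most $3n$.

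Finally, let $\psi'\colon C\to B'$ be another collinear pencil with $g(B')\le4n$. If $(\psi,\psi')$ were birational onto its image, the Castelnuovo--Severi inequality would give $g\le2\cdot3n\cdot4n+(3n)^2<d$, contrary to (\ref{hyp}). So the fibers of $\psi$ and $\psi'$ through a general point share a second point, and they span the same line.
\end{proof}

\section{Non-uniruled varieties of degree at most $n(r+1)$}\label{main}

In this section, we pass from the curve section to the variety. Both main theorems rest on the following statement.

\begin{theorem}\label{fib}
Let $X\subset\P^r$ be a non-degenerate smooth projective variety of dimension $n\ge3$ which is not uniruled. If $r\ge100n$ and $d\le n(r+1)$, then there is a morphism $\pi\colon X\to B$ onto a smooth curve whose general fiber is a hypersurface of degree $m\ge n+1$ in a linear subspace $\P^n\subset\P^r$.
\end{theorem}

\begin{proof}
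Let $H$ be a hyperplane section. We have $K_X\cdot H^{n-1}\ge0$ by \cite{MM}, and $d\ge ne+2$ by \cite[Theorem B]{KP}. So the curve sections of $X$ satisfy (\ref{hyp}).

Let $K$ be the function field of the Grassmannian of linear spaces $\Lambda\simeq\P^{e+1}$ in $\P^r$. Since $\overline K\simeq\C$ as fields, Theorem \ref{pencil} applies to the geometric generic curve section. By the uniqueness assertion, the map $\lambda_\psi$ is Galois invariant, so it is defined over $K$. It thus gives a rational map on the variety of pairs $(x,\Lambda)$ with $x\in X\cap\Lambda$. This map assigns to a general pair a line $\lambda(x,\Lambda)\subset\Lambda$ through $x$. The line meets $X$ in a scheme of length at most $3n$. It contains at least two further points of $X$, and these avoid any proper closed subset of $X$ fixed in advance.

Fix a general $x\in X$. In the space $\P^{r-1}$ of lines through $x$, let $L_x$ be the closure of the set of all $\lambda(x,\Lambda)$. It is irreducible and meets a general linear space of codimension $n-1$, so $\dim L_x\ge n-1$. By the trisecant lemma, it is a proper subvariety of the $n$-dimensional variety of secant lines through $x$. Hence $\dim L_x=n-1$.

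The variety $\{(\ell,\Lambda):\ell\in L_x,\ \ell\subset\Lambda\}$ is irreducible. Its projection to the Grassmannian of spaces $\Lambda\ni x$ is generically finite of degree $\deg L_x$, and $\lambda$ is a rational section of it. So $\deg L_x=1$, and the lines of $L_x$ sweep out a linear space $\Pi_x\simeq\P^n$.

Let $D_x$ be the union of those $(n-1)$-dimensional components of $X\cap\Pi_x$ that do not lie in $\Pi_{x'}$ for general $x'$. A general line through $x$ in $\Pi_x$ meets the components of smaller dimension at most in $x$. Its two further points therefore lie on $D_x$. Hence $D_x$ is a hypersurface in $\Pi_x$ with $2\le\deg D_x\le3n$. In particular, it is connected.

For general $x$ and $x'$, the divisors $D_x$ and $D_{x'}$ are algebraically equivalent and have no common component. The Hodge index theorem gives
$$0\le D_x\cdot D_{x'}\cdot H^{n-2}\le\frac{(3n)^2}d<1,$$
so they are disjoint. By \cite[Theorem 2.1]{T}, three pairwise disjoint connected effective divisors with proportional cohomology classes are rational multiples of fibers of a morphism $\pi\colon X\to B$ onto a smooth curve, with connected fibers. Apply this to three general $D_x$. Any further general $D_x$ is connected and misses a fiber, so it lies in a fiber. Since it moves, it equals a general fiber. Its degree $m$ is at least $n+1$, because otherwise the fibers, and hence $X$, would be uniruled.
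\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
In both theorems we may assume that $d\le n(r+1)$, so Theorem \ref{fib} applies. The spans of the general fibers define a rational map from $B$ to a Grassmannian, which extends to a morphism. It corresponds to a quotient bundle $\OO_B^{r+1}\to E$ of rank $n+1$. The graph of $\pi$ embeds $X$ as a divisor in $\P(E)\subset B\times\P^r$. As $X$ is non-degenerate, $\C^{r+1}\to H^0(E)$ is injective. We can therefore apply Theorem \ref{div}.

If $d<n(r+1)$, then $B=\P^1$, and Theorem \ref{A} follows. If $X$ is not simply connected, then $g(B)\ge1$, and so $d\ge n(r+1)$. Example \ref{ex}(1) shows that this is sharp.
\end{proof}

We can now give the complete list.

\begin{theorem}\label{list}
Let $n\ge3$ and $r\ge100n$. Consider integers $0\le a_0\le\dots\le a_n$, $m$, and $b$, with $\delta=\sum a_i$, such that:
\begin{enumerate}[\indent$(1)$]
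\item one of the conditions $(a)$, $(b)$, $(c)$ of Theorem \ref{A} holds;
\item $m\ge n+1$ and $b\le(m-n-1)a_n+\delta-2$;
\item the condition of Proposition \ref{smooth} holds;
\item $r\le\delta+n$ and $m\delta-b\le nr+1$.
\end{enumerate}
The non-degenerate non-uniruled smooth $n$-folds in $\P^r$ of degree at most $nr+1$ are exactly the isomorphic projections to $\P^r$ of the smooth members of $|mH-bF|$ on $S_{a_0,\dots,a_n}$ that contain no curve contracted by $|H|$. Every choice of integers satisfying $(1)$--$(4)$ occurs. All these varieties are simply connected and have $p_g>0$.
\end{theorem}

\begin{proof}
The necessity of the conditions and the last assertion follow from Theorems \ref{A} and \ref{div} and Propositions \ref{smooth} and \ref{nonuni}.

Conversely, assume $(1)$--$(4)$. A general member is smooth, and every smooth member is non-uniruled. The scheme-theoretic fibers of the map $S_{a_0,\dots,a_n}\to\P^{\delta+n}$ are reduced points and the reduced curves $B_v$ from the proof of Theorem \ref{div}. A general member contains no $B_v$. Indeed, in case $(b)$ there is one such curve and the system is base point free, while in case $(c)$ a general member cuts an irreducible curve of bidegree $(1,m)$ on their union $\P^1\times\P^1$. A member containing no $B_v$ meets every fiber in length at most one, so $|H|$ embeds it. Its image is non-degenerate of degree $m\delta-b$. Since $2n+1\le r\le\delta+n$, it projects isomorphically to $\P^r$.
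\end{proof}

\begin{corollary}\label{large}
In the situation of Theorem \ref{list}, assume also that $r>(n+1)^2$. Then the scroll is smoothly embedded by $|H|$, $m=n+1$, and
$$K_X=tF,\qquad d=n\delta+2+t,\qquad0\le t\le n^2-1.$$
Thus $X$ is Calabi--Yau if $t=0$, and has Kodaira dimension one otherwise.
\end{corollary}

\begin{proof}
We have $\delta\ge e\ge n^2+n+2$. If $m\ge n+2$, Lemma \ref{disc} gives
$$d\ge ne+\frac{ne}{n+1}>ne+n^2+1=nr+1.$$
So $m=n+1$. Likewise $b\le0$ would give $d\ge(n+1)e>nr+1$, so we are in case $(a)$. The formulas follow from adjunction, with $t=\delta-2-b$.
\end{proof}

We end with the two examples mentioned in the introduction.

\begin{example}\label{ex}
(1) Let $B$ be an elliptic normal curve of degree $k\ge3$, and let $V\subset\P^n$ be a smooth hypersurface of degree $n+1$. The Segre embedding of $B\times V$ has $r+1=k(n+1)$ and degree $nk(n+1)=n(r+1)$. This variety is neither uniruled nor simply connected. Hence the bounds on $d$ in Theorems \ref{A} and \ref{B} are sharp.

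(2) Let $Q\subset\P^{n+1}$ be a smooth quadric, and let $X\subset\P^1\times Q\subset\P^{2n+3}$ be a smooth divisor of bidegree $(2,n)$. It is Calabi--Yau, of degree $2n^2+4\le nr+1$ with $r=2n+3$. By the Lefschetz theorem, its Picard group is generated by the pullbacks $F$ and $A$ of the hyperplane classes of the two factors. Since $(\alpha A+\beta F)^2\cdot F\cdot A^{n-3}=2n\alpha^2$ on $X$, the first projection is the only morphism from $X$ onto a smooth curve with connected fibers. Its general fiber spans a $\P^{n+1}$. So the conclusion of Theorem \ref{A} fails for $r=2n+3$ in every dimension $n\ge3$.
\end{example}

\begin{thebibliography}{CCD}

\bibitem[B]{B} A. Buium, \emph{On surfaces of degree at most $2n+1$ in $\P^n$}, Algebraic Geometry (Bucharest, 1982), Lecture Notes in Math. 1056, Springer, 1984.

\bibitem[CC]{CC} L. Chiantini and C. Ciliberto, \emph{A few remarks on the lifting problem}, Ast\'erisque 218 (1993), 95--109.

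\bibitem[CCD]{CCD} L. Chiantini, C. Ciliberto, and V. Di Gennaro, \emph{The genus of projective curves}, Duke Math. J. 70 (1993), 229--245.

\bibitem[EH]{EH} J. Harris, with the collaboration of D. Eisenbud, \emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[F]{F} T. Fedorov, \emph{On projective varieties of degree less than their dimension}, arXiv:2612.15357.

\bibitem[GP]{GP} L. Gruson and C. Peskine, \emph{Section plane d'une courbe gauche: postulation}, Progr. Math. 24, Birkh\"auser, 1982, 33--35.

\bibitem[Io]{Io} P. Ionescu, \emph{On manifolds of small degree}, Comment. Math. Helv. 83 (2008), 927--940.

\bibitem[KNS]{KNS} A. L. Knutsen, C. Novelli, and A. Sarti, \emph{On varieties which are uniruled by lines}, arXiv:math/0503161.

\bibitem[KP]{KP} S. Kwak and J. Park, \emph{Geometric properties of projective manifolds of small degree}, arXiv:1510.03358.

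\bibitem[L]{L} O. A. Laudal, \emph{A generalized trisecant lemma}, Lecture Notes in Math. 687, Springer, 1978, 112--149.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986), 65--69.

\bibitem[N]{N} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 305--344.

\bibitem[P]{P} I. Petrakiev, \emph{A step in Castelnuovo theory via Gr\"obner bases}, J. Reine Angew. Math. 619 (2008), 49--73.

\bibitem[R1]{R1} M. Reid, \emph{Surfaces of small degree}, Math. Ann. 275 (1986), 71--80.

\bibitem[R2]{R2} M. Reid, \emph{Chapters on algebraic surfaces}, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

\bibitem[T]{T} B. Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. 48 (2000), 611--624.

\bibitem[X]{X} G. Xiao, \emph{Algebraic surfaces with high canonical degree}, Math. Ann. 274 (1986), 473--483.

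\bibitem[Z]{Z} F. L. Zak, \emph{Castelnuovo bounds for higher-dimensional varieties}, Compos. Math. 148 (2012), 1085--1132.

\end{thebibliography}

\end{document}
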